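# The Hessian of the surface tension of non-convex gradient models at arbitrary temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\mathbb R^m$-valued gradient models on $\mathbb Z^d$, $d\ge2$, whose Boltzmann weight is a mixture of even, uniformly log-concave weights. The class includes non-convex single-well potentials at every temperature, as well as models with first-order transitions. Each ergodic Gibbs measure of zero tilt scales to a Gaussian free field and has a stiffness matrix. Our main theorem gives the second-order expansion of the surface tension at zero tilt: it is the quasiconvex envelope of the least stiffness among these measures. Hence the identity between covariance and Hessian conjectured by Giacomin, Olla and Spohn holds at zero tilt for the softest phase, whenever there is one. Such a phase always exists for nearest-neighbour Gaussian mixtures. We also give a smooth potential whose surface tension has no Hessian at zero.

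## 1. Introduction

A gradient model is a random field $\phi$ on $\mathbb Z^d$ with formal Hamiltonian $\sum_x V(\nabla\phi(x))$. It describes an interface when $\phi$ is scalar and an elastic body when $\phi$ is vector-valued. Two objects govern it on large scales. The *surface tension* $\sigma_\beta(u)$ is the free energy per site at tilt $u$, and the *scaling limit* describes the fluctuations. Giacomin, Olla and Spohn [GOS01] conjectured that the limit is the Gaussian free field (GFF) whose diffusion matrix is the Hessian of $\sigma_\beta$.

For uniformly convex $V$ the picture is complete. The Gibbs measures were classified in [FS97], the GFF limit was obtained in [NS97, GOS01], and the conjecture was proved by Armstrong and Wu [AW22]; see also [AD22].

For non-convex $V$ there are two perturbative regimes. At high temperature one can restore convexity by a partial integration [CDM09, CD12]. At low temperature and small tilt the renormalisation group applies [AKM16, Hil16, ABKM]. In the second regime Adams and Koller [AK] proved the conjecture, along subsequences of volumes.

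Between these regimes new phenomena occur. Biskup and Kotecký [BK07] found coexisting zero-tilt Gibbs measures when $e^{-V}$ is a mixture of Gaussians. Biskup and Spohn [BS11] showed that each of them nevertheless scales to a GFF. Buchholz, Cotar and Schweiger [BCS26] recently extended this to a large class of scalar nearest-neighbour potentials at all temperatures. To our knowledge, the matrices in these limits have not been related to the surface tension. It is not even clear what the relation should be, since several phases share one function $\sigma_\beta$.

This article answers that question at zero tilt, for a class that contains the potentials of [BS11, BCS26] and allows multi-body and vector-valued interactions. Write $A(\mu)$ for the stiffness of the phase $\mu$. We prove
$$
\sigma_\beta(u)=\sigma_\beta(0)+\tfrac12q(u)+o(|u|^2),\qquad q=\text{quasiconvex envelope of }\ u\mapsto\inf_\mu u\cdot A(\mu)u .
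$$
No small parameter, uniqueness, mixing or correlation inequality is assumed. The formula shows both when the conjectured identity holds and how it can fail.

## 2. Setting and results

### 2.1. Gradient fields and phases

Fix $d\ge2$ and $m\ge1$, and let $\mathbb M=\mathbb R^{m\times d}$ with the Euclidean product. For $\phi:\mathbb Z^d\to\mathbb R^m$, the matrix $\nabla\phi(x)$ has columns $\phi(x+e_i)-\phi(x)$. Fields are identified if they differ by a constant. We write $ux$ for the affine field with gradient $u\in\mathbb M$.

Fix an integer $L\ge2$. Let $T_N=(\mathbb Z/L^N\mathbb Z)^d$, and let $\mathcal X_N$ be the space of fields on $T_N$ with zero mean. Set
$$
Z_{N,\beta}(u)=\int_{\mathcal X_N}e^{-\beta\sum_xV(u+\nabla\phi(x))}\,d\phi,\qquad
\sigma_{N,\beta}(u)=-\frac{\log Z_{N,\beta}(u)}{\beta|T_N|}.
$$
The corresponding probability measure at $u=0$ is denoted by $P_N$.

A *phase* is a translation-invariant ergodic law $\mu$ of $\nabla\phi$ on $\mathbb Z^d$ that satisfies the DLR equations for $\beta V$, with $\mu(|\nabla\phi(0)|^2)<\infty$ and $\mu(\nabla\phi(0))=0$.

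**Assumption (A).** There are constants $0<\alpha\le\Lambda$, a finite measure $\rho$ on a standard Borel space $S$, and a jointly measurable family of even functions $W_s\in C^2(\mathbb M)$ such that
$$
e^{-\beta V(z)}=\int_Se^{-W_s(z)}\rho(ds),\qquad W_s(0)=0,\qquad \alpha\le D^2W_s\le\Lambda .
$$

Assumption (A) holds for the Gaussian mixtures of [BK07, BS11]. It holds **for every $\beta>0$** in each of the following cases.

1. $m=1$ and $V(z)=\sum_iv(z_i)$, where $v\in C^2$ is even, $v''$ is bounded, and $v'(t)\ge ct$ for $t\ge0$ and some $c>0$. This is [BCS26, Theorem 1.3].
2. $V\in C^2(\mathbb M)$ is even, has bounded Hessian, is uniformly convex outside a compact set, and has a single well, in the sense that $\xi\cdot D^2V(z)\xi>0$ whenever $\xi\ne0$ and $\xi\cdot DV(z)=0$. This is proved in Appendix A.

### 2.2. Scaling limits

For $f\in C_c^\infty(\mathbb R^d;\mathbb M)$ and a positive definite symmetric map $A$ of $\mathbb M$, put
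$$
X_\varepsilon(f)=\varepsilon^{d/2}\sum_xf(\varepsilon x)\cdot\nabla\phi(x),\qquad
\mathcal V_A(f)=\sup_{\psi\in C_c^\infty}\int\big(2f\cdot\nabla\psi-\nabla\psi\cdot A\nabla\psi\big).
$$
Thus $\mathcal V_A(f)=(\operatorname{div}f,(-\operatorname{div}A\nabla)^{-1}\operatorname{div}f)$ is the variance for the GFF with diffusion matrix $A$. On $T_N$ we use the same definitions with $\varepsilon=L^{-N}$, and with $f,\psi$ smooth on the unit torus $\mathbb T^d$.

### 2.3. Main results

**Theorem 2.1 (Infinite volume scaling limit).** *Assume (A). Phases exist. Each phase $\mu$ has a symmetric stiffness $A(\mu)$, defined in (5.1), such that $\alpha\le\beta A(\mu)\le\Lambda$ and, for all $f$,*
$$
\lim_{\varepsilon\to0}\mu\big(e^{X_\varepsilon(f)}\big)=\exp\Big(\frac{1}{2\beta}\mathcal V_{A(\mu)}(f)\Big).
$$

Define
$$
q_0(u)=\inf_{\mu\text{ phase}}u\cdot A(\mu)u,\qquad
q(u)=\inf_{\psi\in C^\infty(\mathbb T^d;\mathbb R^m)}\int_{\mathbb T^d}q_0(u+\nabla\psi).
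$$
The function $q$ is the quasiconvex envelope of $q_0$. It is continuous and 2-homogeneous, and for $m=1$ it is the convex envelope [Dac08]. The next theorem is the principal result.

**Theorem 2.2 (Expansion of the surface tension).** *Assume (A). Then*
$$
\lim_{u\to0}\ \frac1{|u|^2}\limsup_{N\to\infty}\Big|\sigma_{N,\beta}(u)-\sigma_{N,\beta}(0)-\tfrac12q(u)\Big|=0 .
$$
*In particular, every limit point $\sigma_\beta$ of $(\sigma_{N,\beta})_N$ satisfies $\sigma_\beta(u)=\sigma_\beta(0)+\frac12q(u)+o(|u|^2)$.*

We say that $\sigma_\beta$ has Hessian $H$ at zero if $\sigma_\beta(u)=\sigma_\beta(0)+\frac12u\cdot Hu+o(|u|^2)$. A phase $\mu_*$ is *softest* if $A(\mu_*)\le A(\mu)$ for every phase $\mu$.

**Corollary 2.3.** *Assume (A).*

(a) *If $\mu_*$ is a softest phase, then $\sigma_\beta$ has Hessian $A(\mu_*)$ at zero.*

(b) *If all phases have the same stiffness, for instance if there is only one, then every phase scales to the GFF given by the Hessian $H$ of $\sigma_\beta$. Moreover $P_N(e^{X_{L^{-N}}(f)})\to\exp(\mathcal V_H(f)/2\beta)$ along the full sequence.*

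**Theorem 2.4 (Gaussian mixtures).** *Let $m=1$ and $V(z)=\sum_iv_i(z_i)$, where $e^{-\beta v_i(t)}=\int e^{-\kappa t^2/2}\varrho_i(d\kappa)$ and the $\varrho_i$ are compactly supported in $(0,\infty)$. Then a softest phase exists. Hence the Hessian at zero exists and is the diffusion matrix of that phase, also at points of phase coexistence.*

**Theorem 2.5 (A surface tension without a Hessian).** *Let $d=2$, $m=4$, $\beta=1$ and $V(z)=v(ze_1)+v(ze_2)$, where*
$$
e^{-v(y)}=e^{-y\cdot\kappa^+y/2}+e^{-y\cdot\kappa^-y/2},\qquad
\kappa^+=\operatorname{diag}(K,1,2,1),\quad\kappa^-=\operatorname{diag}(1,K,1,2).
$$
*For all large $K$, the function $q$ is not a quadratic form. Thus every phase scales to a GFF, but $\sigma_1$ has no Hessian at zero.*

**Remark 2.6.**

(a) All results concern zero tilt, and evenness is essential to the proofs. They do not contain the theorem of [AK], which covers small non-zero tilts and non-even potentials at low temperature. We do not settle the conjecture at non-zero tilt.

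(b) For scalar nearest-neighbour potentials, Theorem 2.1 is due to [BS11, BCS26]. We give a different proof, which covers the general case and produces the matrix in the form that Theorem 2.2 needs. The torus limit is left open in [BCS26].

(c) For $m=1$ the scaling limit determines $A(\mu)$. For $m\ge2$ it determines $A(\mu)$ up to a null Lagrangian.

## 3. Key ideas

Following [BK07, BS11, BCS26], we regard the variables $s_x$ in (A) as a random environment. Given the environment, the field is even and uniformly log-concave. The difficulty is that almost nothing is known about the law of the environment. A tilt $u$ changes that law by a relative entropy of order $|u|^2$ per site, which is the order of the term to be computed. So the law of the environment cannot be treated as fixed.

We therefore use estimates that are local and hold in every environment. To each box we attach a Dirichlet matrix $a$ and a Neumann matrix $b$. They are versions of the subadditive quantities of [AW22, Dar19], with the boundary values of the field kept as parameters. In each phase, $a$ and $b^{-1}$ converge to one matrix $A(\mu)$ as the box grows. The proof is soft and needs no rate.

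The Dirichlet matrix shows that any phase can be used to carry a small tilt, at cost $\frac12u\cdot A(\mu)u$. Using different phases in different regions gives the upper bound in Theorem 2.2.

For the lower bound, the Neumann matrix reduces the problem to a linear elliptic system with random coefficients. The entropy per site tends to zero with $u$, so the tilted environment looks locally like that of some phase. The coefficients are therefore close to the set of stiffnesses on most of the torus, and Meyers' estimate controls the rest. The same two matrices bound variances from both sides, which gives Theorem 2.1.

Section 4 sets up the environment, Section 5 constructs $A(\mu)$, and Section 6 proves the main results.

## 4. The model in a random environment

Replacing $V$ by $\beta V$, we take $\beta=1$ from now on. Constants $C$ depend only on $d,m,\alpha,\Lambda$ and on the test function under consideration. The $\ell^2$ norm and product are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\tau_x$ denotes the shift.

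### 4.1. The environment

Let $Q_R=\{0,\dots,R-1\}^d$. For a box $U=z+Q_R$, put $U^\circ=z+\{1,\dots,R-1\}^d$. Let $\partial U$ be the set of sites outside $U^\circ$ on which $(\nabla\phi(x))_{x\in U}$ depends. Define
$$
F_U(s,\phi)=-\log\int e^{-\sum_{x\in U}W_{s_x}(\nabla\phi(x))}\,d\phi_{U^\circ},\qquad
\bar F_U(\phi)=-\log\int e^{-F_U(s,\phi)}\rho^U(ds).
$$
Let $\gamma_U^{s,\phi}$ be the associated law of $\phi_{U^\circ}$, and $\bar\gamma_U^\phi$ the associated joint law of $(s_U,\phi_{U^\circ})$. All these objects depend on $\phi$ only through $\partial U$.

Given a Gibbs measure $\mu$, sample the $s_x$ independently given $\phi$, with laws proportional to $e^{-W_s(\nabla\phi(x))}\rho(ds)$. The joint law $\tilde\mu$ has $\gamma_U$ and $\bar\gamma_U$ as conditional distributions. If $\mu$ is ergodic then so is $\tilde\mu$, being a factor of the product of $\mu$ with an i.i.d. field.

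When a region is tiled by translates of $Q_R$, we call these *cells*. Sites in no cell interior are *wall* sites. For a cell $Q$, the sum $\sum_{x\in Q}\nabla\phi(x)$ depends only on wall values.

On $T=T_N$ put
$$
\Phi_s(u)=-\log\int_{\mathcal X_N}e^{-\sum_xW_{s_x}(u+\nabla\phi(x))}d\phi,\qquad \pi_u(ds)\propto e^{-\Phi_s(u)}\rho^T(ds).
$$
Let $\gamma_T^{s,u}$ be the law of $ux+\phi$ given $s$.

### 4.2. Consequences of convexity

We use the Helffer–Sjöstrand formula [HS94, NS97] in variational form. Let $\mathsf H\in C^2(\mathbb R^n)$ have Hessian between two positive constants, and let $\langle\cdot\rangle$ be the mean for the density proportional to $e^{-\mathsf H}$. For $G\in C^1$ with bounded gradient,
$$
\operatorname{Var}G=\max_{v\in H^1(e^{-\mathsf H};\mathbb R^n)}\big\langle2DG\cdot v-v\cdot D^2\mathsf H\,v-|Dv|^2\big\rangle.\tag{4.1}
$$

Write $\partial_y$ for the derivative in $\phi(y)$. For a field $w$ on $U\cup\partial U$ that depends on the configuration, set
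$$
\mathcal H_U(w)=\sum_{x\in U}\Big(\nabla w(x)\cdot D^2W_{s_x}(\nabla\phi(x))\nabla w(x)+\sum_{y\in U^\circ}|\partial_yw(x)|^2\Big).
$$
For $\gamma_U^{s,\phi}$, the quadratic part of (4.1) is $\mathcal H_U(v)$, with $v=0$ on $\partial U$.

Let $G$ be a function of the gradients, and let $G'$ denote its derivative with respect to them. Then (4.1) yields the Brascamp–Lieb inequality [BL76]
$$
\operatorname{Var}G\le\alpha^{-1}\langle\|G'\|^2\rangle.\tag{4.2}
$$
Both (4.1) and (4.2) persist when a linear term is added to the Hamiltonian.

Applying (4.1) to $G=\sum_xDW_{s_x}(\nabla\phi(x))\cdot\nabla\psi(x)$ gives
$$
\mathcal D_U[\psi]:=\frac{d^2}{dt^2}F_U(s,\phi+t\psi)\Big|_{t=0}=\min_{v=0\text{ on }\partial U}\gamma_U^{s,\phi}\big(\mathcal H_U(\psi+v)\big).\tag{4.3}
$$
Let $\mathcal E_U(\psi)$ be the least value of $\sum_U|\nabla\psi'|^2$ among fields $\psi'$ equal to $\psi$ on $\partial U$. By (4.3),
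$$
\alpha\,\mathcal E_U(\psi)\le\mathcal D_U[\psi]\le\Lambda\,\mathcal E_U(\psi).
$$

**Lemma 4.1.** *For every $s$, the function $F_U(s,\cdot)$ is even, and*
$$
\tfrac\alpha2\mathcal E_U(\psi)\le F_U(s,\psi)-F_U(s,0)\le\tfrac\Lambda2\mathcal E_U(\psi),\tag{4.4}
$$
$$
|F_U(s,\psi+r)-F_U(s,\psi)|\le\Lambda\,\mathcal E_U(r)^{1/2}\big(\mathcal E_U(\psi)^{1/2}+\mathcal E_U(r)^{1/2}\big).\tag{4.5}
$$
*These three statements also hold for $\bar F_U$. If $\|G'\|\le1$, then*
$$
|\gamma_U^{s,\psi}(G)-\gamma_U^{s,0}(G)|\le C\,\mathcal E_U(\psi)^{1/2}.\tag{4.6}
$$

*Proof.* Evenness is inherited from the $W_s$, so the derivative of $F_U(s,\cdot)$ vanishes at zero. Integrating the bounds on $\mathcal D_U$ gives (4.4) and (4.5). They are uniform in $s$ and so pass to $\bar F_U$.

For (4.6), take $\psi$ to have minimal energy, and write the field as $t\psi+\phi'$ with $\phi'=0$ on $\partial U$. The derivative of the mean of $G$ in $t$ is
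$$
\big\langle(G',\nabla\psi)\big\rangle-\operatorname{Cov}\Big(G,\sum_xDW_{s_x}\cdot\nabla\psi\Big).
$$
By (4.2), this is at most $(1+\Lambda/\alpha)\|\nabla\psi\|$ in absolute value. ∎

The same statements hold on the torus with $\psi=ux$. There $v$ takes values in $\mathcal X_N$, and $x,y$ in $\mathcal H_T$ run over all of $T$. In particular $\Phi_s$ is even and
$$
0\le\Phi_s(u)-\Phi_s(0)\le\tfrac\Lambda2|u|^2|T|,\qquad \Big|\log\frac{d\pi_u}{d\pi_0}\Big|\le\tfrac\Lambda2|u|^2|T|.\tag{4.7}
$$

### 4.3. Infinite volume states

For $\delta>0$ we use a cutoff $0\le\theta\le1$ on $Q_R$. It vanishes off $Q_R^\circ$, equals one outside a boundary layer of width $\delta R$, and satisfies $|\nabla\theta|\le C/(\delta R)$.

**Lemma 4.2.** *Let $\mu$ be a phase. Let $\chi$ be a field whose gradient is stationary under $\tilde\mu$, square integrable and centred, and let $\bar\chi$ be its mean over $Q_R$. Then*
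$$
\tilde\mu\Big(\sum_{Q_R}|\chi-\bar\chi|^2\Big)=o(R^{d+2}),\qquad \mu\big(\mathcal E_{Q_R}(\phi)\big)=o(R^d).
$$

*Proof.* Let the shifts act on $L^2(\tilde\mu)$ and put $\zeta_\lambda=(\lambda+\nabla^*\nabla)^{-1}\nabla^*\nabla\chi$. This field is stationary and square integrable. By the spectral theorem and ergodicity, $\nabla\zeta_\lambda\to\nabla\chi$ in $L^2$ as $\lambda\downarrow0$. The Poincaré inequality for $\chi-\zeta_\lambda$ gives the first claim.

For the second, test with $(1-\theta)(\phi-\bar\phi)$. Its expected energy is at most $(C_\mu\delta+o(1))R^d$, and $\delta$ is arbitrary. ∎

**Lemma 4.3.**

(a) *If $\mu$ is a phase, then $\gamma_U^{s,\phi}(\nabla\phi(x))\to0$ in $L^2(\tilde\mu)$ as $U\uparrow\mathbb Z^d$. For finitely supported $f$,*
$$
\mu\big(e^{(f,\nabla\phi)}\big)\le e^{\|f\|^2/2\alpha}.
$$

(b) *If $\mu$ is a mixture of phases, then every translation-invariant random variable is $\tilde\mu$-a.s. a function of $s$.*

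*Proof.* (a) Gradients are centred under $\gamma_U^{s,0}$. So (4.6), applied to linear $G$, gives
$$
\sum_{x\in U}|\gamma_U^{s,\phi}(\nabla\phi(x))|^2\le C\mathcal E_U(\phi).
$$
The conditional means form a backward martingale in $U$. The $L^2$ norm of its limit does not depend on $x$, and by Jensen's inequality and Lemma 4.2 this norm is zero.

By (4.2), the conditional Laplace transform of the centred variable is at most $e^{\|f\|^2/2\alpha}$. Fatou's lemma gives the stated bound.

(b) Let $G$ be bounded and local, with $G'$ bounded. Let $G_U$ be the average of its translates supported in $U$, and $G_\infty$ the ergodic limit. Such limits determine the ergodic component, so it suffices to treat $G_\infty$.

Since $G_\infty$ is tail measurable, $\gamma_U^{s,\phi}(G_U)\to G_\infty$ in $L^1$. We have $\|G_U'\|=O(|U|^{-1/2})$. By (4.6) and Lemma 4.2, the functions $\gamma_U^{s,0}(G_U)$ also converge to $G_\infty$ in probability, and they depend only on $s$. ∎

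### 4.4. Limits of measures on the torus

**Lemma 4.4.** *Let $N_k\to\infty$ and $u_k\to0$. Let $\pi^k$ be translation-invariant laws of $s$ on $T=T_{N_k}$ with $\|\log(d\pi^k/d\pi_0)\|_\infty=o(|T|)$, and put $M_k=\pi^k(ds)\gamma_T^{s,u_k}$. Then there are a subsequence and a mixture of phases $\mu$ such that $M_k(G)\to\tilde\mu(G)$ for every bounded measurable local function $G$ of $(s,\nabla\phi)$.*

*Proof.* By (4.2), the torus form of (4.6) and translation invariance, every fixed box $U$ satisfies
$$
M_k\Big(\Big|\frac1{|U|}\sum_U\nabla\phi\Big|^2\Big)\le\frac{C}{|U|}+C|u_k|^2 .
$$
Hence the laws of $\nabla\phi$ converge weakly along a subsequence. Almost every ergodic component of the limit $\mu$ is square integrable with zero tilt.

The measure $P=\pi_{u_k}(ds)\gamma_T^{s,u_k}$ has conditional distributions $\bar\gamma_U$. By (4.7), its relative entropy satisfies $H(M_k|P)=o(|T|)$. Fix $U$ and place at least $c_U|T|$ disjoint translates of it in $T$. Given $\phi$ off their interiors, these boxes are independent under $P$. Relative entropy with respect to a product measure is superadditive. So Pinsker's inequality and translation invariance give
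$$
M_k(G)-M_k(\bar\gamma_UG)\to0
$$
for every bounded $G$ supported well inside $U$.

The function $\bar\gamma_UG$ is bounded and continuous in the boundary values. Therefore $M_k(G)\to\mu(\bar\gamma_UG)$.

Apply this to a continuous local $G(\nabla\phi)$ and to $\bar\gamma_{U'}G$, with $U$ much larger than $U'$. It gives $\mu(G)=\mu(\bar\gamma_{U'}G)$, so $\mu$ is a Gibbs measure, and so are almost all its ergodic components [Geo11]. For general $G$ we then have $\mu(\bar\gamma_UG)=\tilde\mu(G)$. ∎

Taking $u_k=0$ and $\pi^k=\pi_0$ shows that phases exist.

## 5. The stiffness of a phase

For a box $Q$, define symmetric maps $a_Q$ and $b_Q$ of $\mathbb M$ by
$$
\ell\cdot a_Q\ell=\frac{\mathcal D_Q[\ell x]}{|Q|},\qquad
p\cdot b_Qp=\sup_w\frac1{|Q|}\gamma_Q^{s,\phi}\Big(2\sum_{x\in Q}p\cdot\nabla w(x)-\mathcal H_Q(w)\Big).
$$
The supremum is over all fields $w$ on $Q\cup\partial Q$ that are $H^1$ functions of $\phi_{Q^\circ}$, with no boundary condition. Both matrices are local functions of $(s,\nabla\phi)$, and $a_Q$ is continuous in $\phi$. Restricting to $w=\ell x+v$ shows that $b_Q\ge a_Q^{-1}$. Hence
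$$
\alpha\le b_Q^{-1}\le a_Q\le\Lambda .
$$

Fix a phase $\mu$. Consider pairs $g\in L^2(\tilde\mu;\mathbb M)$ and $h\in L^2(\tilde\mu;\ell^2(\mathbb Z^d;\mathbb R^{m\times m}))$. Write $g(x)=g\circ\tau_x$ and $h_y(x)=h_{y-x}\circ\tau_x$. Call the pair *closed* if

1. $g(\cdot)$ is the gradient of a field on $\mathbb Z^d$;
2. for all $y$ and $i$, the $i$-th column of $g$ satisfies $\partial_yg_i=h_y(e_i)-h_y(0)$ weakly.

Here "weakly" refers to integration by parts under $\tilde\mu$ against bounded local functions that have a bounded continuous derivative in $\phi(y)$. The derivative of the Hamiltonian in $\phi(y)$ is in $L^2$, so closed pairs form a closed subspace. Define
$$
\ell\cdot A(\mu)\ell=\min\Big\{\tilde\mu\big(g\cdot D^2W_{s_0}(\nabla\phi(0))g+\|h\|^2\big):(g,h)\text{ closed},\ \tilde\mu(g)=\ell\Big\}.\tag{5.1}
$$
For general $\beta$, the stiffness is this matrix for $\beta V$, divided by $\beta$. The pair $(\ell,0)$ is closed. Together with the Cauchy–Schwarz inequality this gives
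$$
\tilde\mu\big((D^2W_{s_0})^{-1}\big)^{-1}\le A(\mu)\le\tilde\mu(D^2W_{s_0}).\tag{5.2}
$$

**Proposition 5.1.** *For every phase, with $A=A(\mu)$,*
$$
\omega(R):=\tilde\mu\big(|a_{Q_R}-A|+|b_{Q_R}-A^{-1}|\big)\longrightarrow0\quad\text{as }R\to\infty .
$$

*Proof.* Write $Q=Q_R$.

*Step 1: $\limsup\tilde\mu(\ell\cdot a_Q\ell)\le\ell\cdot A\ell$.* Let $(g,h)$ be the minimiser in (5.1), and let $\chi$ have gradient $g-\ell$. Let $\bar\chi$ and $\bar h$ be the means of $\chi(x)$ and $h(x)$ over $x\in Q$. Put $v=\theta(\chi-\bar\chi)$.

Summing property 2 along paths shows that, for almost every value of the remaining variables, $v$ is an $H^1$ function of $\phi_{Q^\circ}$ with
$$
\partial_yv(x)=\theta(x)\big(h_y(x)-\bar h_y\big).
$$
So $v$ is admissible in (4.3).

The shifts $h\mapsto h(x)$ are unitary. They have no non-zero invariant vector, because for such a vector $\tilde\mu(|h_y|^2)$ would be independent of $y$. By the mean ergodic theorem, $\tilde\mu(\|\bar h\|^2)\to0$.

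By Lemma 4.2,
$$
\tilde\mu\Big(\sum_Q|\ell+\nabla v-g|^2\Big)\le(C\delta|\ell|^2+o(1))|Q| .
$$
Insert $v$ in (4.3), and let $R\to\infty$ and then $\delta\to0$.

*Step 2: $\limsup\tilde\mu(p\cdot b_Qp)\le p\cdot A^{-1}p$.* Choose $w$ within $1/R$ of the supremum defining $b_Q$. We take it from a countable family of smooth compactly supported functions of the variables $\phi(y)-\phi(0)$, $y\in Q^\circ$, so the choice is measurable. Then $\tilde\mu(\mathcal H_Q(w))\le C(1+|p|^2)|Q|$. Define
$$
g^R=\frac1{|Q|}\sum_{x\in Q}\nabla w(x)\circ\tau_{-x},\qquad
h_y^R=\frac1{|Q|}\sum_{x\in Q}\mathbf 1_{\{x+y\in Q^\circ\}}\,\partial_{x+y}w(x)\circ\tau_{-x}.
$$
Jensen's inequality and stationarity give
$$
\tilde\mu(p\cdot b_Qp)-R^{-1}\le\tilde\mu\big(2p\cdot g^R-g^R\cdot D^2W_{s_0}g^R-\|h^R\|^2\big).\tag{5.3}
$$

The pairs $(g^R,h^R)$ are bounded in $L^2$. Let $(g,h)$ be a weak limit along a sequence that realises the upper limit. For fixed $y$, the identities in 1 and 2 hold for $(g^R,h^R)$ up to the terms indexed by the $O(R^{d-1})$ sites $x$ near the boundary of $Q$. By Cauchy–Schwarz these terms have $L^2$ norm $O(R^{-1/2})$. Hence $(g,h)$ is closed.

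Put $\ell=\tilde\mu(g)$. By weak lower semicontinuity, the upper limit of (5.3) is at most $2p\cdot\ell-\ell\cdot A\ell\le p\cdot A^{-1}p$.

*Step 3.* We have
$$
a_Q+Ab_QA-2A=(a_Q-A)a_Q^{-1}(a_Q-A)+A(b_Q-a_Q^{-1})A .
$$
Both terms on the right are positive semidefinite. By Steps 1 and 2, the expected trace of the left side has non-positive upper limit. So both terms tend to zero in $L^1$, which proves the claim. ∎

For a mixture of phases, let $A$ denote the stiffness of the ergodic component. Bounded convergence shows that Proposition 5.1 remains true with this random $A$.

## 6. Proofs of the main results

### 6.1. The expansion of the surface tension

Throughout the upper bound, cell sizes are powers of $L$. Put
$$
\sigma^D(u)=\limsup_{R\to\infty}R^{-d}\big(\bar F_{Q_R}(ux)-\bar F_{Q_R}(0)\big).
$$

**Lemma 6.1.** *As $u\to0$, we have $\sigma^D(u)\le\frac12q_0(u)+o(|u|^2)$.*

*Proof.* Fix a phase $\mu$ and tile $Q=Q_R$ by cells $Q'$ of side $r$. Shift the wall variables by $ux$ and apply Jensen's inequality:
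$$
\bar F_Q(\phi+ux)-\bar F_Q(\phi)\le\bar\gamma_Q^\phi\Big(\sum_{Q'}\big(F_{Q'}(s,\phi+ux)-F_{Q'}(s,\phi)\big)\Big).
$$
Take expectations under $\mu$. By (4.5) and Lemma 4.2, replacing $\phi$ by $0$ on the left changes the expectation by $o(R^d)$. After this replacement the left side is even in $u$. Averaging over $\pm u$ and using Taylor's formula therefore gives
$$
\sigma^D(u)\le\frac12\int_{-1}^1(1-|t|)\,\tilde\mu\big(u\cdot a_{Q_r}(s,\phi+tux)\,u\big)\,dt .
$$
By bounded convergence, the right side equals $\frac12u\cdot\tilde\mu(a_{Q_r})u+o(|u|^2)$. Letting $r\to\infty$ yields $\sigma^D(u)\le\frac12u\cdot A(\mu)u+o(|u|^2)$.

The set of stiffnesses is bounded. Hence finitely many phases approximate $q_0$ uniformly on the unit sphere, to any given accuracy. ∎

*Proof of Theorem 2.2, upper bound.* Tile $T$ by cells of side $R$. We integrate over fields with $\phi(0)=0$, which changes $Z_N(u)$ by a factor independent of $u$.

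The wall sites form a connected graph with $O(|T|/R)$ vertices. The sum $\sum_Q\mathcal E_Q(\phi)$ dominates the squared increments along a spanning tree of this graph. So (4.4) and a Gaussian integral give
$$
-\log Z_N(0)\ge\sum_Q\bar F_Q(0)-C|T|/R .
$$

Let $\psi\in C^\infty(\mathbb T^d;\mathbb R^m)$ with $\psi(0)=0$. To bound $Z_N(u)$ from below, restrict each wall variable to the unit cube centred at $L^N\psi(L^{-N}x)$. Consider a cell $Q$ with corner $z$, and put $u_Q=u+\nabla\psi(L^{-N}z)$. Up to a constant, the boundary values of $ux+\phi$ on $Q$ are $u_Qx+r$, where
$$
\mathcal E_Q(r)\le C_\psi\big(R^{d-1}+R^{d+2}L^{-2N}\big).
$$
By (4.5),
$$
-\log Z_N(u)\le\sum_Q\bar F_Q(u_Qx)+C_{\psi,u}|T|\big(R^{-1/2}+RL^{-N}\big).
$$
Let $N\to\infty$ and then $R\to\infty$. Fatou's lemma, with the bound (4.4), gives
$$
\limsup_N\big(\sigma_N(u)-\sigma_N(0)\big)\le\int_{\mathbb T^d}\sigma^D(u+\nabla\psi).
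$$

Now let $u\to0$ with $u/|u|\to e$, and replace $\psi$ by $|u|\psi$. By Lemma 6.1, the right side is at most $\frac12|u|^2\big(\int q_0(e+\nabla\psi)+o(1)\big)$. Taking the infimum over $\psi$ gives the upper bound. ∎

For the lower bound we use Meyers' estimate [Mey63]. There are $r>2$ and $C$, depending only on $d,m,\alpha,\Lambda$, with the following property. If $\mathsf a$ is a measurable field of symmetric maps of $\mathbb M$ on $\mathbb T^d$ with $\alpha\le\mathsf a\le\Lambda$, then the minimiser of $\int(u+\nabla\psi)\cdot\mathsf a(u+\nabla\psi)$ satisfies $\|u+\nabla\psi\|_{L^r}\le C|u|$.

Let $\mathcal A$ be the set of stiffnesses of phases. For every $\xi\in\mathbb M$,
$$
\xi\cdot\mathsf a\xi\ge q_0(\xi)-\operatorname{dist}(\mathsf a,\mathcal A)|\xi|^2 .
$$
Hölder's inequality and the definition of $q$ then give, with $\vartheta=1-2/r$,
$$
\min_\psi\int(u+\nabla\psi)\cdot\mathsf a(u+\nabla\psi)\ge q(u)-C|u|^2\Big(\int\operatorname{dist}(\mathsf a,\mathcal A)\Big)^{\vartheta}.\tag{6.1}
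$$

*Proof of Theorem 2.2, lower bound.* It suffices to show that, along any sequences $u=u_k\to0$ and $N=N_k\to\infty$,
$$
\sigma_N(u)-\sigma_N(0)\ge\tfrac12q(u)-o(|u|^2).
$$

*Step 1: reduction to a fixed environment.* The definition of $\pi_u$ gives
$$
|T|\big(\sigma_N(u)-\sigma_N(0)\big)=H(\pi_u|\pi_0)+\pi_u\big(\Phi_s(u)-\Phi_s(0)\big).
$$
The entropy is non-negative and $\Phi_s$ is even. So for some $u'$ on the segment $[0,u]$,
$$
2|T|\big(\sigma_N(u)-\sigma_N(0)\big)\ge\pi_u\big(D^2\Phi_s(u')[u,u]\big).\tag{6.2}
$$

*Step 2: coarse-graining.* Fix $R$ and $s$, and write $\langle\cdot\rangle=\gamma_T^{s,u'}$. By (4.3), $D^2\Phi_s(u')[u,u]=\langle\mathcal H_T(ux+v)\rangle$ for some $v$, and $\|\nabla\langle v\rangle\|^2\le C|u|^2|T|$. Put
$$
\psi(z)=R^{-d}\sum_{x\in z+Q_R}\langle v(x)\rangle,\qquad B_z=\langle b_{z+Q_R}\rangle .
$$
Each site lies in $R^d$ boxes, so $\mathcal H_T\ge R^{-d}\sum_z\mathcal H_{z+Q_R}$. In the term indexed by $z$, condition on the field outside the interior of $z+Q_R$ and use the definition of $b$. For arbitrary $p_z\in\mathbb M$ this gives
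$$
D^2\Phi_s(u')[u,u]\ge\sum_z\Big(2p_z\cdot(u+\nabla\psi(z))-p_z\cdot B_zp_z\Big).\tag{6.3}
$$
The best choice of $p_z$ makes the right side equal to $\sum_z(u+\nabla\psi)\cdot B_z^{-1}(u+\nabla\psi)$.

Since $\psi$ is a box average, its second differences have $\ell^2$ norm at most $C|u||T|^{1/2}/R$. Replacing $\psi$ by its multilinear interpolation, and the sum by an integral, thus costs at most $C|u|^2|T|/R$.

Rescale to the unit torus and apply (6.1) to the piecewise constant field $B_z^{-1}$. Then average over $\pi_u$, using Jensen's inequality and translation invariance. With (6.2), we obtain
$$
2\big(\sigma_N(u)-\sigma_N(0)\big)\ge q(u)-C|u|^2\Big(R^{-1}+\pi_u\big(\operatorname{dist}(B_0,\mathcal A^{-1})\big)^\vartheta\Big),\tag{6.4}
$$
where $\mathcal A^{-1}=\{A^{-1}:A\in\mathcal A\}$.

*Step 3: the coefficients are close to stiffnesses.* By (4.7), Lemma 4.4 applies to $M_k=\pi_{u_k}(ds)\gamma_T^{s,u_k'}$. Every subsequence thus has a further subsequence converging to some $\tilde\mu$, where $\mu$ is a mixture of phases. We argue along such a subsequence.

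Fix $\eta>0$. By Lemma 4.3(b), there is a bounded local function $J$ of $s$ alone with $\tilde\mu(|J-A^{-1}|)<\eta$. By Proposition 5.1, $\tilde\mu(|b_{Q_R}-J|)<2\eta$ for all large $R$. For each such $R$ and all large $k$,
$$
M_k(|b_{Q_R}-J|)<2\eta,\qquad M_k\big(\operatorname{dist}(J,\mathcal A^{-1})\big)<\eta .
$$
Now $B_0$ is the conditional mean of $b_{Q_R}$ given $s$, and $J$ depends only on $s$. Hence $\pi_u(\operatorname{dist}(B_0,\mathcal A^{-1}))<3\eta$. Insert this in (6.4), and let $k\to\infty$, then $R\to\infty$, then $\eta\to0$. ∎

### 6.2. The scaling limits

*Proof of Theorem 2.1.* Write $A=A(\mu)$, $f_\varepsilon(x)=\varepsilon^{d/2}f(\varepsilon x)$ and $X=(f_\varepsilon,\nabla\phi)$. Consider the $\ell^2$ closure of the gradients of finitely supported fields. Let $Y$ be the element of this closure with
$$
(AY-f_\varepsilon,\nabla\psi)=0\quad\text{for all finitely supported }\psi .\tag{6.5}
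$$
Put $\mathsf v_\varepsilon=(Y,AY)=(f_\varepsilon,Y)$. The map $f_\varepsilon\mapsto Y$ is a bounded Fourier multiplier. Rescaling its symbol and using dominated convergence gives $\mathsf v_\varepsilon\to\mathcal V_A(f)$.

Tile $\mathbb Z^d$ by cells of side $R$, and let bars denote cell averages. We take $R\varepsilon\le1$. The multiplier commutes with shifts, so
$$
\|f_\varepsilon-\bar f_\varepsilon\|+\|Y-\bar Y\|\le CR\varepsilon .
$$
The variable $\bar X=(\bar f_\varepsilon,\nabla\phi)$ depends only on wall values.

Let $U$ be a very large box made of cells. Set
$$
\mathcal K(t)=\log\gamma_U^{s,\phi}(e^{t\bar X}),\qquad
\Delta=\sum_{Q\subset U}|Q||\bar Y_Q|^2\big(|a_Q-A|+|b_Q-A^{-1}|\big).
$$
Then $0\le\Delta\le C$ and $\tilde\mu(\Delta)\le C\omega(R)$. Let $\langle\cdot\rangle_t$ and $\operatorname{Var}_t$ refer to $\gamma_U^{s,\phi}$ reweighted by $e^{t\bar X}$. This reweighting leaves the conditional laws inside the cells unchanged. We claim that
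$$
|\mathcal K''(t)-\mathsf v_\varepsilon|\le C\langle\Delta\rangle_t+CR\varepsilon.\tag{6.6}
$$

For the upper bound, (6.5) shows that $X$ and $\sum_UAY\cdot\nabla\phi$ differ by a function of the boundary values. By (4.2), it is enough to bound the variance of $\sum_UA\bar Y\cdot\nabla\phi$, at a cost of $CR\varepsilon$. Use (4.1), the inequality $\mathcal H_U\ge\sum_Q\mathcal H_Q$, and the definition of $b_Q$:
$$
\operatorname{Var}_t\Big(\sum_UA\bar Y\cdot\nabla\phi\Big)\le\sum_Q|Q|\big\langle A\bar Y_Q\cdot b_QA\bar Y_Q\big\rangle_t\le\mathsf v_\varepsilon+C\langle\Delta\rangle_t .
$$

For the lower bound, choose a finitely supported $\psi$ with $\|\nabla\psi-Y\|\le\varepsilon$, and take $U$ so large that $U^\circ$ contains its support. The wall variables have density proportional to $\exp(t\bar X-\sum_QF_Q)$. Formula (4.1) for this density, with the constant vector field $\psi$, gives
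$$
\operatorname{Var}_t\bar X\ge2(\bar f_\varepsilon,\nabla\psi)-\sum_Q\langle\mathcal D_Q[\psi]\rangle_t .
$$
The seminorm $\mathcal D_Q^{1/2}$ is bounded by $\Lambda^{1/2}$ times the $\ell^2(Q)$ norm of the gradient. Therefore
$$
\sum_Q\mathcal D_Q[\psi]\le\sum_Q|Q|\,\bar Y_Q\cdot a_Q\bar Y_Q+CR\varepsilon\le\mathsf v_\varepsilon+C\Delta+CR\varepsilon .
$$
Since $(\bar f_\varepsilon,\nabla\psi)=\mathsf v_\varepsilon+O(R\varepsilon)$, this proves (6.6).

By (4.2), $0\le\mathcal K''\le C$. For $t\in[0,1]$, the density of $\langle\cdot\rangle_t$ thus has second moment $e^{\mathcal K(2t)-2\mathcal K(t)}\le C$. Cauchy–Schwarz gives $\tilde\mu(\langle\Delta\rangle_t)\le C\omega(R)^{1/2}$. Integrating (6.6) twice, we find
$$
\big|\tilde\mu\big(e^{\bar X-\mathcal K'(0)}\big)-e^{\mathsf v_\varepsilon/2}\big|\le C\big(\omega(R)^{1/2}+R\varepsilon\big).
$$

The variables $e^{\bar X-\mathcal K'(0)}$ are bounded in $L^2$. By Lemma 4.3(a), $\mathcal K'(0)\to0$ as $U\uparrow\mathbb Z^d$. The exponential bound in that lemma also gives $|\mu(e^X)-\mu(e^{\bar X})|\le CR\varepsilon$. Let $\varepsilon\to0$ and then $R\to\infty$. ∎

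*Proof of Corollary 2.3.* In (a), $q_0(u)=u\cdot A(\mu_*)u$ is convex. So $q=q_0$ by Jensen's inequality, and Theorem 2.2 applies. The first assertion of (b) follows from (a) and Theorem 2.1.

For the torus limit, repeat the preceding proof with $U=T_N$, periodic $\psi$, and $R$ a power of $L$. Now $\mathcal K'(0)=0$ by evenness. The quantity $\omega(R)$ is replaced by the mean of $|a_{Q_R}-H|+|b_{Q_R}-H^{-1}|$ on the torus. By Lemma 4.4 and Proposition 5.1, every subsequence has a further subsequence along which this mean vanishes as $N\to\infty$ and then $R\to\infty$. The limit therefore holds along the full sequence. ∎

### 6.3. Gaussian mixtures

*Proof of Theorem 2.4.* The environment consists of conductances $\kappa_e\in[\alpha,\Lambda]$. With respect to a product measure, $\pi_0$ has density proportional to $\det(\Delta_\kappa)^{-1/2}$, where $\Delta_\kappa$ is the weighted Laplacian on $\mathcal X_N$. For edges $e\ne e'$,
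$$
\partial_e\partial_{e'}\log\det\Delta_\kappa=-\big(\nabla\nabla\Delta_\kappa^{-1}(e,e')\big)^2\le0 .
$$
So the measures $\pi^\lambda\propto e^{-\lambda\sum_e\kappa_e}\pi_0$ satisfy the FKG inequality [FKG71]. This property of the model is known; see [Buc21].

The Hessians $D^2W$ do not depend on $\phi$, so the supremum defining $b_Q$ is attained at a deterministic $w$. For fixed $p$ and $R$, the function $G=p\cdot b_{Q_R}p$ is thus a non-increasing Lipschitz function of $\kappa$ alone.

Put $\Sigma=\sum_zG\circ\tau_z$. Given $\lambda>0$, let $t=\lambda/C_{R,p}$, with $C_{R,p}$ so large that $t\Sigma+\lambda\sum_e\kappa_e$ is non-decreasing. Let $\pi'\propto e^{t\Sigma}\pi_0$. Then
$$
t\,\pi_u(\Sigma)\le H(\pi_u|\pi_0)+\log\pi_0(e^{t\Sigma})\le\tfrac\Lambda2|u|^2|T|+t\,\pi'(\Sigma)\le\tfrac\Lambda2|u|^2|T|+t\,\pi^\lambda(\Sigma).
$$
The first step is the entropy inequality. The second uses (4.7) and convexity of the logarithmic moment generating function. The third is FKG, since $\pi'$ is an increasing reweighting of $\pi^\lambda$.

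Take $u=\lambda\xi$, and use (6.2) and (6.3) with $p_z=\lambda p$. This gives
$$
2\lambda^{-2}\big(\sigma_N(\lambda\xi)-\sigma_N(0)\big)\ge2p\cdot\xi-\pi^\lambda(p\cdot b_{Q_R}p)-C_{R,p,\xi}\,\lambda .
$$
By Theorem 2.2 we can choose $\lambda_k\to0$ and $N_k\to\infty$ so that the left side tends to $q(\xi)$ for all $\xi$ in a countable dense set. By Lemma 4.4 we may assume that $\pi^{\lambda_k}(ds)\gamma_T^{s,0}$ converges to $\tilde\mu$, for a mixture of phases $\mu$.

Put $B=\mu(A^{-1})$. Letting $k\to\infty$ and then $R\to\infty$ yields $q(\xi)\ge2p\cdot\xi-p\cdot Bp$ for all $p$. Hence
$$
q_0(\xi)\ge q(\xi)\ge\xi\cdot B^{-1}\xi .
$$
Thus every phase has $A^{-1}\le B$. The mean of $A^{-1}$ under $\mu$ equals $B$, so almost every component of $\mu$ has $A=B^{-1}$ and is softest. ∎

### 6.4. A surface tension without a Hessian

*Proof of Theorem 2.5.* The environment assigns a sign to each edge. We first show that the signs order, using the chessboard method of [BK07] on tori of even side.

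Condition on the field and the signs on a pair of opposite lattice lines. The two halves of the torus are then independent and identically distributed. So $\pi_0$ is reflection positive for reflections through sites.

Each sign pattern $\omega$ on a plaquette extends by reflections to a configuration $\omega^T$ on the torus. The chessboard estimate [Bis09, Theorem 5.8] states that distinct plaquettes carry prescribed patterns $\omega_1,\dots,\omega_n$ with probability at most $\prod_j\pi_0(\omega_j^T)^{1/|T|}$.

By Kirchhoff's theorem, the weight of a sign configuration is proportional to
$$
\prod_{j=1}^4\Big(\sum_{\text{spanning trees }\mathsf t}\ \prod_{e\in\mathsf t}\kappa_{e,j}\Big)^{-1/2},
$$
where $\kappa_{e,j}$ is the $j$-th diagonal entry of the matrix on the edge $e$. There are at most $4^{|T|}$ trees, so a constant configuration has weight at least $(c/K)^{|T|/2}$, with $c$ absolute. Any configuration has weight at most $K^{-(r_++r_-)/2}$, where $r_\pm$ is the size of a largest forest of edges with sign $\pm$.

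In $\omega^T$, each sign class is a union of some of four families of lines: even rows, odd rows, even columns and odd columns. Up to $o(|T|)$, the largest forest has the following size.

| Families in the class | Size of a largest forest |
|---|---|
| one | $\frac12\lvert T\rvert$ |
| two perpendicular | $\frac34\lvert T\rvert$ |
| two parallel, or three | $\lvert T\rvert$ |

A non-constant pattern therefore has $r_++r_-\ge(\frac32-o(1))|T|$. Its chessboard weight is at most $CK^{-1/4}$ on large tori, with $C$ absolute.

Adjacent constant plaquettes have the same sign. So two edges of different signs are separated by a connected set of non-constant plaquettes, which surrounds one of them or winds around the torus. The Peierls sum shows that any two edges disagree with probability at most $\eta$, where $\eta\to0$ as $K\to\infty$.

Pass to a limit with Lemma 4.4, and let $\theta$ be the density of plus signs among horizontal edges. Then $2\theta(1-\theta)$ has mean at most $\eta$. The model is invariant under flipping the signs while exchanging the components $1\leftrightarrow2$ and $3\leftrightarrow4$. Hence there is a phase with $\theta\le\eta$ and a phase with $\theta\ge1-\eta$.

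Let $u$ and $u'$ be the unit tilts in direction $e_1$ of the third and fourth components. The upper bound in (5.2), applied in these two phases, gives
$$
q(u)\le1+\eta,\qquad q(u')\le1+\eta .
$$
For $p=u\pm u'$, the lower bound in (5.2) gives $p\cdot A^{-1}p\le1+\frac12$ in every phase. So $q_0(\xi)\ge2tp\cdot\xi-\frac32t^2$ for all $t$ and $\xi$. This bound is affine in $\xi$, so it also holds for $q$. Choosing $\xi=p$ and $t=\frac43$ gives $q(u\pm u')\ge\frac83$.

If $q$ were a quadratic form, the parallelogram law would give
$$
\tfrac{16}3\le q(u+u')+q(u-u')=2q(u)+2q(u')\le4(1+\eta).
$$
This fails once $\eta<\frac13$. ∎

## Appendix A. Single-well potentials

**Proposition A.1.** *The potentials in case 2 of Section 2.1 satisfy (A) for every $\beta>0$.*

*Proof.* The hypotheses are unchanged when $V$ is multiplied by $\beta$, so let $\beta=1$ and $V(0)=0$. By compactness there are $K,c>0$ such that
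$$
D^2V+K\,DV\otimes DV\ge c
$$
everywhere. Then $e^{KV}$ is convex and even, so $V\ge0$. Decreasing $c$ if necessary, choose $v_0$ such that $D^2V\ge c$ on $\{V>v_0\}$.

Let $a\in(0,1]$ and $\delta\in[0,1)$. Let $\rho$ be the probability measure on $[\delta,1]$ with density proportional to $s^{a-1}$, and put
$$
h(y)=-\log\int e^{-sy}\rho(ds),\qquad r(y)=-\frac{h''(y)}{h'(y)^2}\ge0 .
$$

First take $\delta=0$. Put $I_b=\int_0^1s^{b-1}e^{-sy}ds$ and $t=\min(1,1/y)$. Then $I_b\ge t^b/(eb)$ and $I_{a+1}\le t^{a+1}$, so for all $y\ge0$,
$$
1+r(y)=\frac{I_aI_{a+2}}{I_{a+1}^2}\ge\frac1{3e^2a}.
$$
Choose $a$ so that this is at least $K+2$, and then $y_0$ with $h(y_0)>v_0$. By continuity we can fix $\delta>0$ so small that $h(y_0)>v_0$ still holds and $r\ge K$ on $[0,y_0]$.

Now $\delta\le h'\le1$. The function $W=h^{-1}\circ V$ is even and $C^2$, and
$$
e^{-V}=\int e^{-sW}\rho(ds),\qquad D^2W=\frac{D^2V+r(W)\,DV\otimes DV}{h'(W)}.
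$$
If $V\le v_0$, then $W\le y_0$ and $r(W)\ge K$. Otherwise $D^2V\ge c$. In both cases $D^2W\ge c$.

For the upper bound, $V\ge0$ and the boundedness of $D^2V$ give $|DV|^2\le C_VV\le C_VW$. The density of $\rho$ is bounded above and below on $[\delta,1]$, so $r(y)=O((1+y)^{-2})$. Thus $D^2W$ is bounded, and (A) holds with $W_s=sW$. ∎

## References

[ABKM] S. Adams, S. Buchholz, R. Kotecký and S. Müller, Cauchy–Born rule from microscopic models with non-convex potentials, arXiv:1910.13564.

[AK] S. Adams and A. Koller, Characterising the infinite volume scaling limit of gradient models with non-convex energy, arXiv:2306.12226.

[AKM16] S. Adams, R. Kotecký and S. Müller, Strict convexity of the surface tension for non-convex potentials, arXiv:1606.09541.

[AD22] S. Armstrong and P. Dario, Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models, arXiv:2203.14926.

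[AW22] S. Armstrong and W. Wu, $C^2$ regularity of the surface tension for the $\nabla\phi$ interface model, Comm. Pure Appl. Math. 75 (2022), 349–421.

[Bis09] M. Biskup, Reflection positivity and phase transitions in lattice spin models, Lecture Notes in Math. 1970, Springer (2009), 1–86.

[BK07] M. Biskup and R. Kotecký, Phase coexistence of gradient Gibbs states, Probab. Theory Relat. Fields 139 (2007), 1–39.

[BS11] M. Biskup and H. Spohn, Scaling limit for a class of gradient fields with nonconvex potentials, Ann. Probab. 39 (2011), 224–251.

[BL76] H. J. Brascamp and E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, J. Funct. Anal. 22 (1976), 366–389.

[Buc21] S. Buchholz, Phase transitions for a class of gradient fields, Probab. Theory Relat. Fields 179 (2021); arXiv:1909.03021.

[BCS26] S. Buchholz, C. Cotar and F. Schweiger, Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian Free Field, arXiv:2608.14526.

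[CD12] C. Cotar and J.-D. Deuschel, Decay of covariances, uniqueness of ergodic component and scaling limit for a class of $\nabla\phi$ systems with non-convex potential, Ann. Inst. H. Poincaré Probab. Statist. 48 (2012), 819–853.

[CDM09] C. Cotar, J.-D. Deuschel and S. Müller, Strict convexity of the free energy for a class of non-convex gradient models, Commun. Math. Phys. 286 (2009), 359–376.

[Dac08] B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed., Springer (2008).

[Dar19] P. Dario, Quantitative homogenization of the disordered $\nabla\phi$ model, Electron. J. Probab. 24 (2019); arXiv:1810.06428.

[FKG71] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, Commun. Math. Phys. 22 (1971), 89–103.

[FS97] T. Funaki and H. Spohn, Motion by mean curvature from the Ginzburg–Landau $\nabla\phi$ interface model, Commun. Math. Phys. 185 (1997), 1–36.

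[Geo11] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed., de Gruyter (2011).

[GOS01] G. Giacomin, S. Olla and H. Spohn, Equilibrium fluctuations for $\nabla\phi$ interface model, Ann. Probab. 29 (2001), 1138–1172.

[HS94] B. Helffer and J. Sjöstrand, On the correlation for Kac-like models in the convex case, J. Stat. Phys. 74 (1994), 349–409.

[Hil16] S. Hilger, Scaling limit and convergence of smoothed covariance for gradient models with non-convex potential, arXiv:1603.04703.

[Mey63] N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189–206. For systems, see M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton (1983), Chapter V.

[NS97] A. Naddaf and T. Spencer, On homogenization and scaling limit of some gradient perturbations of a massless free field, Commun. Math. Phys. 183 (1997), 55–84.
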